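\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\indsat}{\operatorname{indsat}}

\begin{document}

\title{On induced saturation for the bull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ with at least two vertices is {\it $H$-induced-saturated} if it has no induced copy of $H$, but acquires one whenever a single edge is added or deleted.
The main problem on this notion is to decide which graphs $H$ have a finite $H$-induced-saturated graph.
Apart from complete and edgeless graphs, the only graph known to have none has been the path $P_4$, by a 2012 result of Martin and Smith.

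We show that $P_4$ is not alone: there is no finite bull-induced-saturated graph.
We also show that there is no further exception on at most five vertices.
Finally, we prove that the induced saturation number of the bull is bounded but never zero, whereas that of $P_4$ is linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple unless we say otherwise.
We write $N(v)$ for the set of neighbors of a vertex $v$, $G[Y]$ for the subgraph induced by $Y$, and $\overline G$ for the complement of $G$.
The complete graph, the cycle, and the path on $n$ vertices are $K_n$, $C_n$, and $P_n$.
A graph is {\it $H$-free} if it has no induced copy of $H$.
To {\it flip} a pair of vertices is to delete it if it is an edge and to add it otherwise.
The {\it bull} is the graph formed by a triangle and two disjoint pendant edges.

Classical saturation, which goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, concerns graphs that avoid a subgraph $H$ and are edge-maximal with this property.
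Such graphs are found by adding edges greedily.
Martin and Smith~\cite{MS} introduced an induced version in terms of trigraphs, and Behrens et al.~\cite{BESYY} and Axenovich and Csik\'os~\cite{AC} studied the case of ordinary graphs.
A graph $G$ with at least two vertices is {\it $H$-induced-saturated} if $G$ is $H$-free and flipping any pair creates an induced copy of $H$.
Here the greedy argument fails, and existence itself is the issue.
Following Fan, Hajebi, Hajebi, and Spirkl~\cite{FHHS}, we call $H$ {\it normal} if a finite $H$-induced-saturated graph exists.
Complete and edgeless graphs on at least three vertices are plainly not normal, and Martin and Smith~\cite{MS} showed that $P_4$ is not normal.

The existence results obtained since then have all been positive.
For paths, R\"aty~\cite{Raty} settled $P_6$, Cho, Choi, and Park~\cite{CCP} settled every $P_{3n}$, Dvo\v{r}\'ak~\cite{Dvorak} settled every $P_k$ with $k\ge6$, and Bonamy et al.\ settled $P_5$ (see~\cite{BGJMS}).
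Stars, matchings, and odd cycles of length at least five are normal~\cite{BESYY}, and Choi~\cite{Choi} recently proved that all even cycles are normal.
Two relaxations are known to have no non-trivial exceptions at all.
Bonamy, Groenland, Johnston, Morrison, and Scott~\cite{BGJMS} found a countably infinite $H$-induced-saturated graph for every $H$ that is neither complete nor edgeless.
Liu~\cite{Liu} proved a conjecture from~\cite{FHHS} that every non-complete $H$ has a finite $H$-free graph, with at least one edge, in which each edge deletion creates an induced $H$.
Meanwhile, as noted in~\cite{FHHS}, the list of graphs known not to be normal has not grown.
This suggests the following question.

\begin{ques}\label{ques:main}
Is $P_4$ the only graph that is not normal, other than complete and edgeless graphs?
\end{ques}

Our main result is that the answer is no.

\begin{thm}\label{thm:bull}
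The bull is not normal.
That is, every finite bull-free graph with at least two vertices stays bull-free after flipping some pair.
\end{thm}

The reason $P_4$ is not normal is that every $P_4$-free graph on at least two vertices has twins, and a pair of twins can be flipped safely (see~\cite{BGJMS}).
Bull-free graphs include all triangle-free graphs and their complements, and they need not have twins.
Our proof starts from Chudnovsky's decomposition theorem for bull-free graphs~\cite{Ch1,Ch2}.
It then finds a safe pair by extremal choices, one inside a homogeneous pair and one among the cliques of a basic graph.
No computer search is used.

With Theorem~\ref{thm:bull} in hand, we can classify the small normal graphs.

\begin{thm}\label{thm:five}
A graph with three, four, or five vertices is normal if and only if it is not complete, not edgeless, not $P_4$, and not the bull.
\end{thm}

The {\it induced saturation number} $\indsat(n,H)$ of Martin and Smith, defined in Section~\ref{sec:indsat}, is zero exactly when an $H$-induced-saturated graph on $n$ vertices exists.
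They proved that $\indsat(n,P_4)=\lceil (n+1)/3\rceil$ for $n\ge4$.
The bull behaves differently.
To our knowledge it is the first graph for which this number is shown to be bounded but never zero.

\begin{thm}\label{thm:indsat}
For every $n\ge2$, we have $1\le\indsat(n,\mathrm{bull})\le190$.
\end{thm}

We prove Theorem~\ref{thm:bull} in Section~\ref{sec:bull}, with the case of graphs on at most eight vertices placed in the appendix.
Theorems~\ref{thm:five} and~\ref{thm:indsat} are proved in Sections~\ref{sec:five} and~\ref{sec:indsat}.
Section~\ref{sec:rmk} contains a conjectured full classification and two questions.

\section{Proof of Theorem~\ref{thm:bull}}\label{sec:bull}

In Subsection~\ref{subsec:pre} we state the decomposition theorem and fix a smallest counterexample.
In Subsection~\ref{subsec:pairs} we rule out homogeneous pairs, and in Subsection~\ref{subsec:basic} we rule out basic graphs.

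\subsection{Bull-free graphs and a smallest counterexample}\label{subsec:pre}

A vertex $v\notin Y$ is {\it complete} to $Y$ if it is adjacent to all of $Y$, {\it anticomplete} to $Y$ if it is adjacent to none of $Y$, and {\it mixed} on $Y$ otherwise.
It {\it distinguishes} $x$ and $y$ if it is mixed on $\{x,y\}$.
A vertex mixed on a connected set is mixed on one of its edges.
A set $Y$ is a {\it module} if no vertex is mixed on it, and a {\it homogeneous set} if also $2\le|Y|<|V(G)|$.
A graph on at least four vertices with no homogeneous set is {\it prime}.
The bull is prime and self-complementary.

A vertex outside a triangle is {\it private at} $u$ if $u$ is its only neighbor in the triangle.
A graph is bull-free if and only if it obeys the following rule.
\begin{enumerate}
\item[(P)] Two vertices that are private at different vertices of a triangle are adjacent.
\end{enumerate}

A {\it homogeneous pair} is a pair $(A,B)$ of disjoint non-empty sets such that $|A\cup B|\ge3$, at least three vertices lie outside $A\cup B$, and none of these is mixed on $A$ or on $B$.
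The outside vertices fall into four sets: $C$ (complete to $A$ only), $D$ (complete to $B$ only), $E$ (complete to both), and $F$ (complete to neither).
The pair is {\it small} if $|A\cup B|\le6$, and {\it proper} if $C$ and $D$ are both non-empty.

A graph is {\it basic} if its vertex set can be partitioned into a set $X$ and a family $\mathcal K$ of cliques as follows.
\begin{enumerate}
\item[(B1)] The set $X$ contains no triangle, and no edge joins two different members of $\mathcal K$.
\item[(B2)] Each vertex of $X$ has neighbors in at most two members of $\mathcal K$.
\item[(B3)] Each $K\in\mathcal K$ has an ordering $k_1,\dots,k_s$, and the vertices of $X$ with a neighbor in $K$ can be split into stable sets $A$ and $B$, so that each vertex of $A$ is adjacent to exactly an initial segment of $K$ and each vertex of $B$ to exactly a final segment.
\item[(B4)] A vertex of $A$ and a vertex of $B$ with a common neighbor in $K$ are adjacent.
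\end{enumerate}
The graphs in Chudnovsky's class $\mathcal T_1$ are basic.
Properties (B1) and (B4) of $\mathcal T_1$ are recorded in~\cite[Section~2]{TTV}, and (B2) and (B3) in~\cite[Section~3]{PS}.
We use her theorem in the form given by Thomass\'e, Trotignon, and Vu\v{s}kovi\'c~\cite[Theorem~2.1]{TTV}; see also~\cite{PS}.

\begin{thm}[Chudnovsky~\cite{Ch1,Ch2}]\label{thm:decomp}
If $G$ is a bull-free graph, then $G$ has at most eight vertices, or $G$ or $\overline G$ is basic, or $G$ has a homogeneous set, or $G$ has a small or proper homogeneous pair.
\end{thm}

Suppose that Theorem~\ref{thm:bull} is false.
For the rest of this section and the appendix, let $G$ be a bull-induced-saturated graph with the fewest vertices.
Then $|V(G)|\ge5$.
The graph $\overline G$ is also a smallest counterexample, so we may pass to the complement at any time.

\begin{lem}\label{lem:prime}
The graph $G$ is prime, every vertex has at least two neighbors, and any two vertices are distinguished by at least two vertices.
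\end{lem}
\begin{proof}
Let $Y$ be a homogeneous set.
A bull created by flipping a pair in $Y$ meets $Y$ in a module of size at least two, so it lies in $Y$.
Then $G[Y]$ is a smaller counterexample.
Hence $G$ is prime.

Deleting the only edge at a vertex of degree one creates no bull.
Finally, suppose that only $z$ distinguishes $u$ and $v$.
After flipping $uz$, the set $\{u,v\}$ is a module.
The new bull contains $u$, so it avoids $v$.
Replacing $u$ by $v$ gives a bull in $G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:witness}
For every edge of $G$, one of the following holds for some naming $u,v$ of its ends.
\begin{enumerate}
\item[\rm(H)] There is a triangle $pqr$ such that $u$ is private at $p$ and $v$ is private at $q$.
\item[\rm(D)] There is a triangle $vmw$ such that $u$ is adjacent to $m$ but not to $w$, and some non-neighbor $p$ of $u$ is private at $v$ or at $w$.
\end{enumerate}
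In particular, $G$ has a triangle, and {\rm(H)} holds for every edge that lies in no triangle.
\end{lem}
\begin{proof}
Deleting the edge creates a bull in which its ends are non-adjacent.
Either both ends are pendant vertices of this bull, or one is pendant and the other is in the triangle.
\end{proof}

\subsection{Homogeneous pairs}\label{subsec:pairs}

Let $(A,B)$ be a homogeneous pair of $G$.
A {\it cross pair} has one vertex in $A$ and one in $B$.
Some cross pair is an edge and some is not, since otherwise $A$ or $B$ would be a homogeneous set.

\begin{lem}\label{lem:cross}
\begin{enumerate}[\rm(i)]
\item If an edge joins $C$ and $F$, then $A$ is stable.
\item A bull created by flipping a cross pair has at least four vertices in $A\cup B$, and none in $E\cup F$.
\item The set $A\cup B$ does not induce a $P_4$ whose ends form $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If a vertex of $B$ were mixed on an edge of $A$, these three vertices and an edge between $C$ and $F$ would form a bull.
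So every component of $G[A]$ is a module of $G$, and is a single vertex.

(ii) Let $Q$ be the bull.
If $Q$ meets $A\cup B$ only in the flipped pair, replace that pair by a cross pair of the opposite kind to get a bull in $G$.
Suppose that $Q$ meets $A\cup B$ in three vertices, say $a_1,a_2\in A$ and $z\in B$.
Passing to $\overline G$ if necessary, assume that $a_1a_2$ is an edge.
Only $z$ can distinguish $a_1$ and $a_2$ in $Q$.
In a bull this forces $a_1,a_2$ to be the vertex of degree two and one of its neighbors, with $z$ pendant at that neighbor.
The other two vertices of $Q$ then form an edge between $C$ and $F$, contrary to (i).
So $Q$ has at most one vertex outside $A\cup B$.
This vertex is not in $E\cup F$, because the bull has no vertex of degree $0$ or $4$.

(iii) Here $D=\emptyset$, as $G$ is bull-free.
Delete an end edge of the path.
By (ii), the new bull consists of $A\cup B$ and a vertex of $C$.
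But these five vertices induce $P_5$.
\end{proof}

\begin{prop}\label{prop:proper}
The graph $G$ has no proper homogeneous pair.
\end{prop}
\begin{proof}
Let $(A,B)$ be proper.
Let $J$ be obtained from $G[A\cup B]$ by flipping all cross pairs.
This does not change which vertices are mixed on a subset of $A$ or of $B$.
Describe an induced $P_4$ of $J$ by the sets containing its vertices, in order.
Call it {\it balanced} if it has type $ABAB$ or $AABB$, up to reversal, and {\it unbalanced} otherwise.

Four vertices of $A\cup B$ form a bull with a vertex of $C$ exactly when they induce in $J$ a path of type $BBBA$, $BAAB$, or $AABA$.
The three types correspond to the vertex of $C$ having degree $1$, $2$, or $3$ in the bull.
With a vertex of $D$ we get the types $AAAB$, $ABBA$, and $BBAB$.
Hence every unbalanced $P_4$ of $J$ lies inside $A$ or inside $B$.

\medskip\noindent{\bf Step 1.} {\it The graph $J$ has no unbalanced $P_4$.}

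Let $U\subseteq A$ induce a prime graph, and let $z\in B$ be mixed on $U$.
Let $N$ and $N'$ be the sets of neighbors and non-neighbors of $z$ in $U$, in the graph $J$.
No vertex of $N$ is mixed on an edge of $N'$, as this would give a path of type $AAAB$.
So the components of $N'$ are modules of $G[U]$, and $N'$ is stable.
Likewise, type $AABA$ shows that $N$ is a clique.

Being prime, $G[U]$ has an induced path $P=s_1k_1k_2s_2$, and necessarily $k_1,k_2\in N$ and $s_1,s_2\in N'$.
Any other vertex $k\in N$ is adjacent to $s_1$ or $s_2$, by (P).
Suppose it is adjacent to just one, say $s_1$.
Some $s\in N'$ distinguishes $k$ and $k_1$, and by symmetry we may assume it is adjacent to $k_1$.
Then $s$ forms a bull with $P$ if it is adjacent to $k_2$, and with $k,k_1,k_2,s_2$ otherwise.
So the rest of $N$ is complete to $P$.
By complementation, the rest of $N'$ is anticomplete to $P$.
Hence $U=V(P)$ and $N=\{k_1,k_2\}$.

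Now suppose that $G[A]$ contains an induced $P_4$.
By Gallai's modular decomposition~\cite{Gallai}, some module $Y$ of $G[A]$ has a partition into modules whose transversals induce a prime graph.
Some vertex of $B$ is mixed on $Y$, and hence on a transversal, so the transversals induce $P_4$.
On each transversal, each $z\in B$ is adjacent in $J$ to no vertex, to all vertices, or to exactly the two middle vertices.
Any two of these patterns differ in at least two places, so $z$ is not mixed on any part.
Thus the parts are single vertices, and the ends and middle vertices of $Y$ form a homogeneous pair of $G$.
This contradicts Lemma~\ref{lem:cross}(iii).
The same argument applies to $B$.

\medskip\noindent{\bf Step 2.} {\it Some cross pair of $J$ can be flipped without creating an unbalanced $P_4$.}

In this step adjacency refers to $J$.
The graphs $J[A]$ and $J[B]$ are $P_4$-free, so they have cotrees.
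The nodes of the cotree of $A$ are modules of $J[A]$, the root is $A$, and the children of a node with at least two vertices are its components, or its components in the complement if it is connected.
We use the following fact, and the same fact with $A$ and $B$ exchanged.
\begin{equation}\label{eq:insert}
\text{If $z\in B$ is mixed on a node $Y\subseteq A$, then $Y\cup\{z\}$ is a module of $J[A\cup\{z\}]$.}
\end{equation}
To see this, let $u\in A\setminus Y$, and take the smallest node containing $Y$ and $u$.
By complementation we may assume it is disconnected, so $u$ is anticomplete to the connected child containing $Y$.
The vertex $z$ is mixed on an edge of this child.
If $z$ were adjacent to $u$, we would have a $P_4$ with three vertices in $A$.

We may assume that $|A|\ge2$.
Let $U\subseteq A$ be a minimal node with at least two vertices.
Passing to $\overline G$ if necessary, assume that $U$ is stable.
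Only vertices of $B$ distinguish vertices of $U$.
By~\eqref{eq:insert}, a node of $B$ is a module of $G$ if all its vertices are mixed on $U$ and no vertex of $U$ is mixed on it.
Such a node is therefore a single vertex.
It follows that some vertex of $U$ is mixed on $B$: otherwise $B$ would be such a node, and two vertices of $U$ would be distinguished by only one vertex.

Let $Y\subseteq B$ be a minimal node on which some $a\in U$ is mixed.
Let $Z$ be the set of vertices of $Y$ that are mixed on $U$.
No vertex of $U$ is mixed on a child of $Y$, so by the previous paragraph each vertex of $Z$ is itself a child of $Y$.
Each $a'\in U\setminus\{a\}$ is distinguished from $a$ by a vertex of $Z$.
This is clear if $a'$ is not mixed on $Y$, and follows from~\eqref{eq:insert} if it is.
Choose $a'$ so that the number of such vertices is smallest, and let $z$ be one of them.
Let $J'$ be obtained by flipping $az$.
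Suppose that $J'$ has an unbalanced path $\Pi$ on four vertices.
It contains $a$ and $z$.

If $\Pi$ has three vertices in $A$, then it lies in the module $U\cup\{z\}$ of $J'[A\cup\{z\}]$.
This is impossible, since $U$ is stable.
If $\Pi$ has three vertices in $B$, then it lies in $Y\cup\{a\}$ for the same reason.
The children of $Y$ are modules of $J'[Y\cup\{a\}]$, so these three vertices are in different children.
They form a clique or a stable set, which is again impossible.

So $V(\Pi)=\{a,u,z,y\}$ with $u\in A$ and $y\in B$.
The cross edges of $\Pi$ form a perfect matching, and exactly one of $au$ and $zy$ is an edge.
If $y$ is not mixed on $U$, then $u\notin U$, and replacing $a$ by $a'$ in $\Pi$ gives an unbalanced path of $J$.
So $y$ is mixed on $U$.
Since $u$ distinguishes $z$ and $y$, \eqref{eq:insert} gives $u\in U$.
Hence $au$ is not an edge and $zy$ is an edge.

Suppose that $y\notin Y$.
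Then $y$ is complete to $Y$, and it is adjacent to $a$ by~\eqref{eq:insert}.
So $u$ is adjacent to $z$ and not to $y$.
By~\eqref{eq:insert}, $u$ is not mixed on $Y$, so it is complete to $Y$.
If $z'\in Y$ is a non-neighbor of $a$ in $J$, then $ayz'u$ is an unbalanced path of $J$, a contradiction.

Therefore $y\in Z$.
The children $y$ and $z$ of $Y$ are adjacent, so $Z$ is a clique.
As $J$ has no path of type $ABBA$, the neighborhoods in $Z$ of the vertices of $U$ form a chain.
In $J$, the vertex $a$ is adjacent to both or neither of $y$ and $z$, the vertex $u$ differs from $a$ on $y$ but not on $z$, and $a'$ differs from $a$ on $z$.
So $u$ lies strictly between $a$ and $a'$ in the chain, contrary to the choice of $a'$.
This completes Step~2.

\medskip
Flip the pair from Step~2 in $G$, and let $Q$ be the new bull.
By Lemma~\ref{lem:cross}(ii) and the second paragraph of this proof, $Q$ lies in $A\cup B$.
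Thus $J'[V(Q)]$ arises from a bull by flipping all pairs across a cut.
The graphs that arise in this way are the bull, $C_5$, $P_4\cup K_1$, and $\overline{P_4\cup K_1}$, and each has an induced $P_4$.
That path is balanced, so its vertices induce $K_2\cup2K_1$ or $K_4-e$ in $Q$.
The bull contains neither graph, a contradiction.
\end{proof}

\begin{prop}\label{prop:small}
The graph $G$ has no small homogeneous pair.
\end{prop}
\begin{proof}
Let $(A,B)$ be a small homogeneous pair with $|A\cup B|$ minimum.
By Proposition~\ref{prop:proper} we may assume that $D=\emptyset$.
Then $C\ne\emptyset$, since $A\cup B$ is not a module.
If $C$ is complete to $E$ and anticomplete to $F$, then $A\cup B\cup C$ is a module.
In that case $E=F=\emptyset$ and $C$ is a homogeneous set.
So, passing to $\overline G$ and exchanging $A$ and $B$ if necessary, we may assume that an edge joins $C$ and $F$.
By Lemma~\ref{lem:cross}(i), $A$ is stable.

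We claim that $N(a)\cap B$ is stable for every $a\in A$.
Otherwise it has a component $W$ with $|W|\ge2$.
No vertex of $B$ is mixed on an edge of $W$, by (P) applied with a vertex of $C$.
So the set $A_1$ of vertices mixed on $W$ is a non-empty subset of $A\setminus\{a\}$.
If $A_1=\{a'\}$, then $|W|\ge3$ by Lemma~\ref{lem:prime}, and $(W\cap N(a'),W\setminus N(a'))$ is a smaller homogeneous pair.
So $|A_1|\ge2$.
If $W=B$, then $(A_1,W)$ is a smaller homogeneous pair.
Hence $|A|=|B|=3$ and $|W|=2$.
By (P), the two vertices of $A_1$ have the same neighbor in $W$.
At most one vertex distinguishes them, a contradiction.

Let $az$ be an edge with $a\in A$ and $z\in B$.
By Lemma~\ref{lem:cross}(ii), the bull created by deleting $az$ lies in $A\cup B\cup C$.
Every triangle in this bull lies in $B$, and $a,z$ have no common neighbor in $B$.
So there is a triangle $pqr$ in $B$ with $a$ private at $p$ and $z$ private at $q$.
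In the same way, the edge $ap$ gives a triangle in $B$ in which $a$ and $p$ have one neighbor each.
This triangle avoids $p$ and contains at most one of $q,r$.
So $A=\{a\}$, $B=\{p,q,r,z,w\}$, and the triangle is $zwq$, with $w$ adjacent to neither $a$ nor $p$.
If $w$ is adjacent to $r$, then only $p$ distinguishes $w$ and $q$.
Otherwise only $a$ distinguishes $w$ and $z$.
Both contradict Lemma~\ref{lem:prime}.
\end{proof}

\subsection{Basic graphs}\label{subsec:basic}

Throughout this subsection, suppose that $G$ is basic, and choose the partition with $X$ as large as possible.
Every triangle meets exactly one member of $\mathcal K$, so $\mathcal K\neq\emptyset$.

Let $K\in\mathcal K$.
We call $A$ and $B$ the {\it sides} of $K$; reversing the order of $K$ exchanges them.
Two vertices {\it share} $k\in K$ if both are adjacent to $k$.
A vertex of a side is {\it lower} than another vertex of that side if it has fewer neighbors in $K$.
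The {\it top} of a side is the set of its vertices that are complete to $K$.
For $x\in A\cup B$, let $O(x)=N(x)\setminus(K\cup A\cup B)$ be its set of {\it outer neighbors}.
For a second clique $K'$ we write $A'$, $B'$, $O'$, and $k'_i$.

Both tops are non-empty.
Indeed, suppose that no vertex of $B$ is adjacent to $k_1$.
Then we can move $k_1$ to $X$, and give $K\setminus\{k_1\}$, if it is non-empty, the sides $A\cap N(k_2)$ and $B\cup\{k_1\}$.
This preserves (B1)--(B4) and enlarges $X$.
By (B4), the top of each side is complete to the other side.

\begin{lem}\label{lem:levels}
Let $K\in\mathcal K$, with sides $A$ and $B$.
\begin{enumerate}[\rm(i)]
\item If $x,x'\in A$ and $x'$ is lower than $x$, then $O(x)\subseteq O(x')$.
\item If $x\in A$ and $y\in B$ are non-adjacent, then their neighborhoods partition $K$.
\item If $x,y$ are as in {\rm(ii)} and $xst$ is a triangle meeting $K$, then every vertex private at $s$ is adjacent to $y$.
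\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply (P) to the triangle formed by $x$ and its first and last neighbors in $K$.
For (ii), the neighborhoods are disjoint by (B4).
If both missed $k\in K$, then (P) would fail for the triangle formed by $k$ and the two ends of $K$.

For (iii), note that $s,t\in K\cup B$.
Let $z$ be private at $s$.
If $z\in K$, then $z$ is adjacent to $y$ by (ii).
If $z\in B$, then $z$ shares $s$ with $x$, contrary to (B4).
If $z\in A$, then $z$ is lower than $x$, since otherwise it would be adjacent to $t$ by (B3) or (B4).
So $z$ is adjacent to $y$ by (ii).
In the remaining case $s\in B$ and $z\in O(s)$.
Since $s$ shares $t$ with $x$, the vertex $y$ is lower than $s$, and $z\in O(y)$ by (i).
\end{proof}

\begin{lem}\label{lem:apex}
Let $x,y\in X$ be adjacent, with common neighbors $k\in K$ and $w\in K'$ in different cliques.
Then every neighbor of $x$ other than $y$ is adjacent to $y$, $k$, or $w$.
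\end{lem}
\begin{proof}
Call $(x,y,k,w,p)$ {\it bad} if $x,y,k,w$ are as in the statement and $p$ is a further vertex adjacent to $x$ and to none of $y,k,w$.
Suppose that a bad tuple exists, and name the sides so that $x\in A\cap A'$ and $y\in B\cap B'$.
We first show that
\begin{equation}\label{eq:open}
A=A',\text{ and this set is complete to }K\cup K'.
\end{equation}

Every neighbor $z$ of $y$ that distinguishes $k$ and $w$ is adjacent to $x$.
Otherwise, if $z$ is adjacent to $k$, say, then (P) for $xyw$ makes $z$ adjacent to $p$, and (P) for $yzk$ makes $p$ adjacent to $w$.
Applying this to the vertices of $K$ after $k$, we see that $x$ is complete to $K$.

The vertex $p$ is not in $B$, since it would be lower than $y$, and then $w\in O(y)\subseteq O(p)$.
So $p\in O(x)$.
Suppose that $a\in A$ is lower than $x$.
Then $a$ is adjacent to $p$ and $w$ by Lemma~\ref{lem:levels}(i).
By (B4), $a\in A'$ and $a$ is adjacent to $y$.
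By the previous paragraph, $a$ is adjacent to $k$.
Now $(a,y,k,w,p)$ is bad, so $a$ is complete to $K$, a contradiction.
Thus $A$ is complete to $K$.
Each $a\in A\setminus\{x\}$ is adjacent to $y$ and $k$ but not to $x$, so it is adjacent to $w$ and lies in $A'$.
By symmetry, \eqref{eq:open} follows.

Some vertex $u$ is mixed on $K\cup K'\cup B\cup B'$.
It is not in $A$, so it has no neighbor in $K\cup K'$.
We may assume that it has a neighbor $b\in B$.
The vertex $u$ is not adjacent to $x$, since otherwise $u$ would lie in a third clique, contrary to (B2) for $x$.
Let $\tilde k\in K$ be a neighbor of $b$.
In the triangle $xb\tilde k$, the vertex $u$ is private at $b$, so $w$ is not private at $x$.
Hence $w$ is adjacent to $b$, and $(b,x,\tilde k,w,u)$ is bad.
By~\eqref{eq:open} for this tuple, $B=B'$ and this set is complete to $K\cup K'$.
So $K\cup K'$ is a homogeneous set, a contradiction.
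\end{proof}

\begin{lem}\label{lem:antichain}
If $T$ is the top of a side and $a\in T$, then $O(a')\not\subseteq O(a)$ for some $a'\in T$.
\end{lem}
\begin{proof}
Let the side be $A$, and let $k$ be the last vertex of $K$.
The common neighbors of $a$ and $k$ form the set $M=(K\setminus\{k\})\cup B$, which is complete to $T$.
The remaining neighbors of $k$ form $T$, and those of $a$ form $O(a)\cup\{k\}$.
Apply Lemma~\ref{lem:witness} to $ak$.

In case (H), we may let $k$ be private at $p$.
Then $p\in T$ and $r\in O(p)\setminus O(a)$.

In case (D) with $u=a$ and $v=k$, we have $m\in M$ and $w\in T$.
The vertex $p$ is not private at $k$, since it would lie in $T$ and be adjacent to $m$.
So $p\in O(w)\setminus O(a)$.

In case (D) with $u=k$ and $v=a$, we have $w\in O(a)$.
So $m\in B$, and $w$ lies in another clique $K'$.
By Lemma~\ref{lem:apex}, $p$ is not private at $a$.
The vertices $a$ and $m$ are on opposite sides of $K'$ and share $w$, so by (B3) and (B4) no vertex is private at $w$.
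Hence this case does not occur.
\end{proof}

\begin{lem}\label{lem:overlap}
No vertex of $X$ has neighbors in two members of $\mathcal K$.
\end{lem}
\begin{proof}
Suppose that $x\in A\cap A'$, where $K\ne K'$.
Let $S$ and $S'$ be the tops of $B$ and $B'$.
We claim that
\begin{equation}\label{eq:star}
O(b)\subseteq K'\cup A'\ \text{ for } b\in S,\qquad O'(b')\subseteq K\cup A\ \text{ for } b'\in S'.
\end{equation}
By symmetry it suffices to consider $u\in O(b)$.
If $u$ is adjacent to $x$, then $u\in K'$ by (B1) and (B2).
Otherwise $u$ is private at $b$ in the triangle $xbk_1$.
Then $u$ is adjacent to $k'_1$, by (P) if $k'_1$ is not adjacent to $b$, and by Lemma~\ref{lem:apex} if it is.
By (B4), $u\notin B'$.
This proves~\eqref{eq:star}.

A vertex of $S$ with a neighbor in $K'$ lies in $B'$, since it is adjacent to $x$.
So the neighborhoods in $K'$ of the vertices of $S$ form a chain.
Let $b\in S$ have the largest one.
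For every $b_1\in S$ we then have
\begin{equation}\label{eq:diff}
N(b_1)\setminus N(b)=O(b_1)\setminus O(b)\subseteq A'.
\end{equation}
By Lemma~\ref{lem:antichain}, there are $b_1\in S$ and $d\in O(b_1)\setminus O(b)$.
Choose them with $d$ as low as possible in $A'$.
We show that adding $bd$ creates no bull.

The vertex $d$ has no neighbor in $K\cup A'$.
It has none in $A$, as this would give a triangle in $X$ with $b_1$.
By (B4), it shares no vertex of $K'$ with $b$.
So $b$ and $d$ have no common neighbor, and $bd$ is a pendant edge of any new bull.
Let $y$ be the other pendant vertex, and let $s$ be its neighbor.

Suppose first that the triangle of the bull is $bst$, so that $y$ is not adjacent to $d$.
By~\eqref{eq:star} and Lemma~\ref{lem:levels}(iii) for $K'$, this triangle meets $K$.
So $s,t\in K\cup A$, and $d$ is private at $b_1$ in the triangle $b_1st$.
By (P), $y$ is adjacent to $b_1$.
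By~\eqref{eq:diff}, $y\in X$ and $y$ has no neighbor in $K$.
Hence $s\in A$, and $ysb_1$ is a triangle in $X$, a contradiction.

So the triangle is $dst$, and $y$ is not adjacent to $b$.
This triangle meets a clique $L\ne K$.
By Lemma~\ref{lem:levels}(iii), we do not have both $L=K'$ and $b\in B'$.
By~\eqref{eq:star} and the choice of $b$, it follows that $b_1$ has no neighbor in $L$.
As $X$ has no triangle, $b_1$ is private at $d$.
So $y$ is adjacent to $b_1$, and $y\in O(b_1)\cap A'$ by~\eqref{eq:diff}.

Some neighbor $\ell\in L$ of $d$ is not adjacent to $y$.
Otherwise $t\in X$ and $s\in L$, and $y$ shares $s$ with both $d$ and $t$; by (B4) it would be adjacent to one of them.
If $L=K'$, then $y$ is lower than $d$, contrary to the choice of $d$.
So $L\notin\{K,K'\}$.

By Lemma~\ref{lem:antichain}, there are $b'\in S'$ and $e\in O'(b')$.
By~\eqref{eq:star}, $e\in K\cup A$, and $\ell$ is not adjacent to $b'$.
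In the triangle $db'k'_1$, the vertex $\ell$ is private at $d$ and $e$ is private at $b'$.
So $\ell$ is adjacent to $e$, and $e\in A$.
In the triangle $eb_1k_1$, the vertex $\ell$ is private at $e$ and $y$ is private at $b_1$.
So $\ell$ is adjacent to $y$, a contradiction.
\end{proof}

\begin{prop}\label{prop:basic}
The graph $G$ is not basic.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:overlap}, all outer neighbors lie in $X$.
For a top $T$, let $O(T)=\bigcup_{a\in T}O(a)$.
Choose a clique $K$ and a side $A$ whose top $T$ has $|O(T)|$ minimum.
We will find a top with fewer outer neighbors, or a bull.

Take $a\in T$ with $O(a)$ maximal.
By Lemma~\ref{lem:antichain}, there is $a'\in T$ such that $O(a)$ and $O(a')$ are incomparable.
Let $c'\in O(a')\setminus O(a)$.
Choose $c\in O(a)\setminus O(a')$ with as many neighbors outside $X$ as possible.

The edge $ac$ lies in no triangle.
By Lemma~\ref{lem:witness}, there is a triangle $pqr$ with $c$ private at $p$ and $a$ private at $q$.
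It meets a clique $K'$.
We have $K'\ne K$, since otherwise the non-neighbors $p,r$ of $a$ would both lie in $A$.
So $a$ has no neighbor in $K'$, and we may name the sides so that $q\in B'$ and $p,r\in K'\cup A'$.

We claim that $c$ has no neighbor in $K'$.
If $c\in A'$, then $c$ shares $p$ with its non-neighbor $q$, contrary to (B4).
Suppose that $c\in B'$.
Then $r\in K'$, since otherwise $c$ would share $p$ with its non-neighbor $r\in A'$.
So $c$ is lower than $q$.
By Lemma~\ref{lem:levels}(i), $a'$ is not adjacent to $q$.
Thus $q\in O(a)\setminus O(a')$, contrary to the choice of $c$.
This proves the claim, so $p\in A'$ and $r\in K'$.

Let $T'$ be the top of $A'$, and let $p'\in T'$.
In the triangle $p'qr$, the vertex $a$ is private at $q$, and every vertex of $O'(p')$ is private at $p'$.
Therefore
\[
O'(T')\subseteq N(a)\cap X=B\cup O(a).
\]
Since $O(a)\subsetneq O(T)$, the choice of $T$ implies that some $p'\in T'$ has a neighbor $b\in B$.

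Let $k\in K$ be a neighbor of $b$.
By (P) for the triangles $abk$ and $a'bk$, the vertex $p'$ is adjacent to both $c$ and $c'$.
As $c'$ is not adjacent to $a$, it is not in $O'(T')$.
So $c'\in B'$, and it has a neighbor $k'\in K'$.
In the triangle $p'c'k'$, the vertex $c$ is private at $p'$ and $a'$ is private at $c'$.
But $a'$ and $c$ are non-adjacent, so $G$ contains a bull.
\end{proof}

The last outcome of Theorem~\ref{thm:decomp} that we must exclude is treated in the appendix.

\begin{prop}\label{prop:eight}
The graph $G$ has at least nine vertices.
\end{prop}

Proposition~\ref{prop:basic} also applies to $\overline G$.
Thus Lemma~\ref{lem:prime} and Propositions~\ref{prop:proper}, \ref{prop:small}, \ref{prop:basic}, and~\ref{prop:eight} exclude every outcome of Theorem~\ref{thm:decomp}.
This proves Theorem~\ref{thm:bull}.

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

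The listed graphs are not normal, by~\cite{MS} and Theorem~\ref{thm:bull}.
For the converse, it is enough to treat one graph from each complementary pair.
This leaves one graph on three vertices, four on four vertices, and sixteen on five vertices.

Eight of these are known or immediate.
The graph $K_n$ is $(K_n-e)$-induced-saturated for $n=3,4,5$.
The graphs $C_4$, $C_5$, and $K_{1,4}$ are normal by~\cite{BESYY}, the graph $K_{1,2,2}$ by~\cite{FHHS}, and $P_5$ by~\cite{BGJMS}.

For twelve more, we use symmetry as Cho, Choi, and Park~\cite{CCP} did for Kneser graphs.
Suppose that the automorphism group of an $H$-free graph $G$ is transitive on edges and on non-edges.
If $G$ contains induced copies of $H+f$ and $H-e$ for some non-edge $f$ and edge $e$ of $H$, then $G$ is $H$-induced-saturated.
Table~\ref{table:five} lists the choices.

In the table, $\cup$ is disjoint union.
The {\it paw} is $\overline{P_3\cup K_1}$, the {\it dart} is $\overline{\text{paw}\cup K_1}$, the {\it house} is $\overline{P_5}$, and the {\it butterfly} is $\overline{C_4\cup K_1}$.
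The {\it fork} is $K_{1,3}$ with one edge subdivided, the {\it banner} is $C_4$ with a pendant edge, and the {\it cricket} is a triangle with two pendant edges at one vertex.

\begin{table}[h!]\centering\small
\begin{tabular}{llll}
\toprule
$H$ & $G$ & $H+f$ & $H-e$\\
\midrule
$P_3\cup K_1$ & $4K_3$ & $K_3\cup K_1$ & $K_2\cup2K_1$\\
$P_3\cup2K_1$ & $4K_3$ & $K_3\cup2K_1$ & $K_2\cup3K_1$\\
$K_{1,3}$ & $L(K_{10})$ & paw & $P_3\cup K_1$\\
$K_{1,3}\cup K_1$ & $L(K_{10})$ & $\text{paw}\cup K_1$ & $P_3\cup2K_1$\\
fork & $L(K_{10})$ & $\overline{\text{banner}}$ & $P_4\cup K_1$\\
dart & $L(K_{10})$ & $\overline{K_{1,3}\cup K_1}$ & $(K_4-e)\cup K_1$\\
banner & $L(K_{10})$ & house & $C_4\cup K_1$\\
cricket & $L(K_{10})$ & butterfly & $\text{paw}\cup K_1$\\
$\overline{P_3\cup K_2}$ & $L(K_{10})$ & $K_{1,2,2}$ & house\\
$C_4\cup K_1$ & Clebsch graph & banner & $P_4\cup K_1$\\
$K_{2,3}$ & Paley graph on $\mathbb Z_{13}$ & $\overline{P_3\cup K_2}$ & banner\\
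$K_{1,1,3}$ & lines of $PG(3,2)$ & $\overline{P_3\cup2K_1}$ & $K_{2,3}$\\
\bottomrule
\end{tabular}
\caption{An $H$-induced-saturated graph $G$ for twelve graphs $H$.}\label{table:five}
\end{table}

The first two rows are clear.
In the next seven, $H$ is not a line graph~\cite{Beineke}, while $H+f$ and $H-e$ are line graphs of graphs on at most ten vertices.

The Clebsch graph is the Cayley graph of $\mathbb Z_2^4$ generated by $e_1,e_2,e_3,e_4$ and their sum.
The non-neighbors of any vertex induce the Petersen graph, which contains $P_4$ but not $C_4$.
The vertices $0,e_1,e_2,e_1+e_2,e_3$ induce a banner.

In the Paley graph, the common neighbors of the non-adjacent vertices $0$ and $2$ are $1,3,12$, and they span exactly one edge.
The vertices $0,1,2,3,9$ induce a banner.

In the last row, two lines are adjacent if they meet.
The common neighbors of two meeting lines pass through their common point $P$ or lie in their common plane $\pi$, so they are covered by two cliques.
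Two lines through $P$ outside $\pi$, and one line in $\pi$ missing $P$, give the copy of $H+f$.
Two skew lines and three disjoint transversals give $K_{2,3}$.

The remaining graph is the {\it gem} $\overline{P_4\cup K_1}$.
A graph contains a gem if and only if the neighborhood of some vertex contains an induced $P_4$.
Let $R$ be the graph on $\mathbb Z_3^2$ in which two vertices are adjacent if they differ in exactly one coordinate, and put $\sigma(x)=x_1+x_2$.
Define $G$ on $V(R)\times V(R)$ by joining $(x,y)$ to $(x',y')$ when
\[
xx'\in E(R)\text{ and }\sigma(y)=\sigma(y'),\qquad\text{or}\qquad \sigma(x)=\sigma(x')\text{ and }yy'\in E(R).
\]
An edge of the first kind changes $\sigma(x)$ and keeps $\sigma(y)$, and an edge of the second kind does the reverse.
So the edges of a triangle are all of one kind, and every neighborhood induces $4K_{3,3}$.
Thus $G$ is gem-free.
Every edge lies in an induced $K_{3,3,3}$, so deleting it creates a gem.

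Let $u=(x,y)$ and $u'=(x',y')$ be non-adjacent.
It suffices to find a vertex $w$ such that $u$ and $u'$ lie in different components of $G[N(w)]$.
If $\sigma(y)=\sigma(y')$ and $x\ne x'$, then $x,x'$ are non-adjacent in $R$, and we take $w=(z,y)$ for a common neighbor $z$ of $x,x'$.
The case where $\sigma(x)=\sigma(x')$ and $y\ne y'$ is symmetric.
Otherwise $\sigma(x)\ne\sigma(x')$ and $\sigma(y)\ne\sigma(y')$.
Then take $w=(z,t)$, where $z$ is a neighbor of $x$ with $\sigma(z)=\sigma(x')$, and $t$ is a neighbor of $y'$ with $\sigma(t)=\sigma(y)$.
This proves Theorem~\ref{thm:five}.

\section{Proof of Theorem~\ref{thm:indsat}}\label{sec:indsat}

In a {\it trigraph}, each pair of vertices is an edge, a non-edge, or {\it gray}.
A {\it realization} is obtained by turning each gray pair into an edge or a non-edge.
A trigraph is {\it $H$-free} if all its realizations are.
A non-gray pair is {\it critical} if flipping it creates an induced $H$ in some realization.
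Then $\indsat(n,H)$ is the least number of gray pairs in an $H$-free trigraph on $n$ vertices in which every non-gray pair is critical~\cite{MS}.

The lower bound is Theorem~\ref{thm:bull}.
For the upper bound, note that a non-critical pair can be made gray without creating $H$, and that critical pairs stay critical when we do so.
It therefore suffices to find a bull-free trigraph on $n$ vertices whose gray pairs and non-critical pairs all lie in a set of at most $20$ vertices.
This is trivial for $n\le20$, so let $n>20$.

For $1\le i\le4$, take four {\it hubs} $c_i,c_i',p_i,r_i$, and let $C_i=\{c_i,c_i'\}$.
Join $p_i$ to $c_i,c_i',r_i$, and make $r_ic_i$ and $r_ic_i'$ gray.
Make $C_1\cup C_2$ complete to $C_3\cup C_4$.
Next add $\lfloor(n-16)/5\rfloor$ {\it blocks}.
A block is a copy of $K_{1,2,2}$ with parts $\{k\}$, $\{a_1,a_2\}$, $\{a_3,a_4\}$, in which $a_i$ is also joined to $C_i$.
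Finally, add at most four further hubs, each with the same neighbors as $p_1$, to reach $n$ vertices.
All other pairs are non-edges.

We check (P) in every realization.
The last hubs can be ignored, since they are twins of $p_1$ and the bull is prime.
In a triangle $ka_ia_j$, the private vertices are those of $C_i$ and $C_j$, and these sets are complete to each other.
The other triangles are $p_ir_ic_i$ and $p_ir_ic_i'$.
In $p_ir_ic_i$, no vertex is private at $r_i$, only $c_i'$ can be private at $p_i$, and $c_i'$ is adjacent to every vertex private at $c_i$.
So the trigraph is bull-free.

It remains to show that every pair with a vertex in a block is critical.
By symmetry, the following cases suffice.
\begin{itemize}
\item After deleting $ka_1$ or $a_1a_3$, the vertices $a_1,c_2$ violate (P) for $ka_2a_3$.
\item After adding $a_1a_2$, the vertices $c_1,c_2$ violate (P) for $ka_1a_2$.
\item After deleting $a_1c_1$ or adding $a_2c_1'$, let $r_1$ be adjacent to $c_1'$ but not to $c_1$. Then $c_1$ and $a_1$, or $c_1$ and $a_2$, violate (P) for $p_1r_1c_1'$.
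\item Suppose that we add $kz$, where $z$ is outside the block. We may assume that $z$ is a hub or block vertex with index $1$, a twin of $p_1$, or the center of another block. Then $z,c_2$ violate (P) for $ka_2a_3$.
\item Suppose that we add $a_1z$, where $z$ is outside the block and not in $C_1\cup C_2$. We may assume that $z$ does not have index $4$. Then $z,c_4$ violate (P) for $ka_1a_4$.
\end{itemize}
Hence $\indsat(n,\mathrm{bull})\le\binom{20}{2}=190$.

\section{Remarks and further research directions}\label{sec:rmk}

Theorem~\ref{thm:bull} depends both on finiteness and on allowing the two kinds of flip together.
By~\cite{BGJMS} there is an infinite bull-induced-saturated graph, and by~\cite{FHHS} there are finite bull-free graphs that are saturated for deletions alone and for additions alone.

We have not classified all normal graphs.
Both $P_4$ and the bull are prime and self-complementary, and for both, non-existence comes from a strong structure theorem.
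We do not expect larger graphs to force enough structure, and we propose the following.

\begin{conj}
A graph on at least three vertices is normal if and only if it is not complete, not edgeless, not $P_4$, and not the bull.
\end{conj}

The constant in Theorem~\ref{thm:indsat} is certainly not optimal.

\begin{ques}
What is $\indsat(n,\mathrm{bull})$ for large $n$?
\end{ques}

Our argument relies on Theorem~\ref{thm:decomp}, whose proof is long.

\begin{ques}
Is there a short proof of Theorem~\ref{thm:bull} that avoids the decomposition theorem?
\end{ques}

\section*{Appendix}
\subsection*{Proof of Proposition~\ref{prop:eight}}

Suppose that $G$ has at most eight vertices.
We use Lemmas~\ref{lem:prime} and~\ref{lem:witness} and Proposition~\ref{prop:small}.

First suppose that a vertex $\rho$ has exactly two neighbors $s$ and $t$.
Let $M=V(G)\setminus\{\rho,s,t\}$.
If $N(s)\cap M$ has a component $W$ with $|W|\ge2$, then by (P) no vertex other than $t$ is mixed on $W$.
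Lemma~\ref{lem:prime} then shows that $t$ is mixed on $W$ and that $|W|\ge3$.
So $(W\cap N(t),W\setminus N(t))$ is a small homogeneous pair, a contradiction.
Hence $N(s)\cap M$ and $N(t)\cap M$ are stable.

It follows that (H) fails for the edge $\rho s$.
By (D), there is a triangle $stw$ with $w\in M$.
Two vertices $c,c'\in M$ distinguish $\rho$ and $w$, and they are private at $w$.
Two vertices $x,x'\in M$ distinguish $s$ and $t$, and each is private at $s$ or $t$.
By (P), $\{c,c'\}$ is complete to $\{x,x'\}$.
We have now named eight vertices, and none distinguishes $c$ and $c'$, a contradiction.

So $G$ and $\overline G$ have minimum degree at least three.
There is no $3$-regular graph on seven vertices.
Hence $G$ has eight vertices, and all degrees are $3$ or $4$.
Fix a triangle.

\medskip\noindent{\bf Case 1.} {\it Some vertex is private at each vertex of the triangle.}

By (P), $G$ contains triangles $a_1a_2a_3$ and $b_1b_2b_3$ joined by exactly the edges $a_ib_i$.
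Let $e$ and $f$ be the other two vertices.
Each has at least two neighbors in this prism, and they have no common neighbor in it.
For $i\ne j$, the pair $(\{a_i,a_j\},\{b_i,b_j\})$ is not homogeneous.

Suppose that $e$, say, has exactly one neighbor in one of the triangles, say $a_1$.
By (P), $e$ is adjacent to $b_2$ and $b_3$.
Then $f$ is adjacent to $a_2$ and $a_3$, by (P) if it is adjacent to $b_1$, and by counting otherwise.
This makes $(\{a_2,a_3\},\{b_2,b_3\})$ homogeneous.

So we may assume that the neighbors of $e$ in the prism are among the $a_i$, and those of $f$ are among the $b_i$.
To avoid a homogeneous pair, we may take them to be exactly $a_1,a_2$ and $b_2,b_3$.
Then $e$ and $f$ are adjacent, since both have degree at least three.
Now $f,b_1$ violate (P) for $ea_1a_2$.

\medskip\noindent{\bf Case 2.} {\it The triangle is $abc$, and no vertex is private at $c$.}

For $v\in\{a,b,c\}$, let $p_v$ count the vertices private at $v$, and let $q_v$ count the outside vertices adjacent to exactly the other two vertices of the triangle.
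Let $g$ count the vertices complete to the triangle.
The degree bounds give
\[
p_a+q_b+q_c+g\le2,\qquad p_b+q_a+q_c+g\le2,\qquad 1\le q_a+q_b+g\le2.
\]
Lemma~\ref{lem:prime}, applied to $a,c$ and to $b,c$, gives
\[
p_a+q_a+q_c\ge2,\qquad p_b+q_b+q_c\ge2.
\]
Comparing sums, we get $g=0$ and equality in these two bounds and in the first two degree bounds.
Hence $q_a=q_b=1$ and $p_a=p_b=1-q_c$.
Let $\bar x$ be the vertex adjacent to just $b,c$ in the triangle, and $\bar y$ the one adjacent to just $a,c$.

Suppose that $q_c=1$, and let $\bar z$ be the vertex adjacent to just $a,b$.
The other two vertices $\rho,\rho'$ are anticomplete to the triangle.
Each has at least two neighbors among $\bar x,\bar y,\bar z$, and at least two of these distinguish $\rho$ and $\rho'$.
So we may assume that $\rho$ is adjacent to $\bar x,\bar y$ but not $\bar z$, and that $\rho'$ is adjacent to $\bar z$.
By (P) for $\bar xbc$ and $\bar yac$, the vertex $\bar z$ is adjacent to $\bar x$ and $\bar y$.
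Its degree is then at least five, a contradiction.

So $q_c=0$.
Let $x$ and $y$ be private at $a$ and $b$; they are adjacent by (P).
The last vertex $\rho$ is anticomplete to the triangle, and has at least three neighbors among $x,y,\bar x,\bar y$.

Suppose that $\rho$ is not adjacent to $y$.
By (P) for $\bar xbc$, the vertices $y$ and $\bar x$ are adjacent, and then $\rho,a$ violate (P) for $\bar xyb$.
Suppose instead that $\rho$ is not adjacent to $\bar x$.
By (P) for $\bar yac$, the vertex $\bar x$ is adjacent to $\bar y$.
It is not adjacent to $y$, or $\rho,a$ would violate (P) for $\bar xyb$.
Then only $x$ can distinguish $\bar x$ and $a$.
Both are contradictions, so by symmetry $\rho$ is adjacent to all of $x,y,\bar x,\bar y$.

By (P) for $\rho xy$, each of $\bar x,\bar y$ has a neighbor in $\{x,y\}$.
By the degree bound, these two edges form a matching, and $\bar x,\bar y$ are non-adjacent.
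If $\bar x$ is adjacent to $x$, then $\bar y,b$ violate (P) for $\rho x\bar x$.
So the matching consists of $\bar xy$ and $\bar yx$.

The graph $G$ is now determined.
The non-neighbors of each of $\rho,a,b,c$ form a triangle, and the other four vertices induce $P_4$.
So $G$ has no stable set of size three.
The bull has one, so adding an edge to $G$ cannot create a bull.
This contradiction completes the proof.

\end{document}
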